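# Hodge classes on abelian varieties of dimension at most five, by counting weights

Claude

*Autonomous unpublished manuscript*

## Introduction.

In this paper we give a short proof of the theorems of Moonen and Zarhin [11] on Hodge classes on complex abelian varieties $X$ of dimension at most 5. These theorems reduce the Hodge conjecture for such $X$ to the algebraicity of Weil classes on fourfolds, which is now a theorem of Markman [8].

Put $V=H^1(X,\mathbb Q)$ and $D=\mathrm{End}^0(X)$. Let $\varphi$ be the form on $V$ given by a polarization, and let $\mathrm{Sp}_D(V,\varphi)$ be the centralizer of $D$ in $\mathrm{Sp}(V,\varphi)$. This is the Lefschetz group; it contains the Hodge group $\mathrm{Hg}(X)$. We denote the ring of Hodge classes by $\mathcal B^\bullet(X)$, and the subring generated by divisor classes by $\mathcal D^\bullet(X)$. Multiplicities and the spaces $W_k$ of Weil classes are recalled in (1.2). The letter $k$ always denotes an imaginary quadratic field.

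Four kinds of fourfolds play a special role.

(a) $X\sim X_1\times X_2$, with $X_1$ an elliptic curve, $X_2$ a simple threefold, and $k=\mathrm{End}^0(X_1)$ embeddable in $\mathrm{End}^0(X_2)$.

(b) $X$ is a simple fourfold, $D$ is a field, and some $k\subset D$ acts with multiplicities $(2,2)$.

(c) $X$ is a simple fourfold and $D$ is a definite quaternion algebra over $\mathbb Q$.

(d) $X$ is a fourfold with $D=\mathbb Q$.

In (a) we let $k$ act on $X$ with multiplicities $(2,2)$, which is possible by the proof of (3.4).

**(0.1) Theorem** (Moonen–Zarhin). *Let $\dim X\le4$.*

*(i) In cases (a) and (b), $\mathcal D^\bullet(X)$ and $W_k\subset\mathcal B^2(X)$ generate $\mathcal B^\bullet(X)$, and $\mathrm{Hg}(X)\subsetneq\mathrm{Sp}_D(V,\varphi)$.*

*(ii) In case (c), $\mathcal D^\bullet(X)$ and the spaces $W_k\subset\mathcal B^2(X)$ for all $k\subset D$ generate $\mathcal B^\bullet(X)$, and $\mathrm{Hg}(X)$ is the identity component of $\mathrm{Sp}_D(V,\varphi)$.*

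*(iii) In case (d), $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)$, and there are two possibilities. In the first, $\mathrm{Hg}(X)=\mathrm{Sp}(V,\varphi)$ and $\mathcal B^\bullet(X^n)=\mathcal D^\bullet(X^n)$ for all $n$. In the second, $\mathrm{Hg}(X)$ is isogenous to a $\mathbb Q$-form of $\mathrm{SL}_2^3$ and $\mathcal B^2(X^2)\ne\mathcal D^2(X^2)$, although every Weil class on a power $X^n$ lies in $\mathcal D^\bullet(X^n)$.*

*(iv) In all other cases, $\mathrm{Hg}(X)=\mathrm{Sp}_D(V,\varphi)$ and $\mathcal B^\bullet(X^n)=\mathcal D^\bullet(X^n)$ for all $n$.*

Among fivefolds there are three special kinds.

(e) $X\sim X_1^2\times X_2$, with $X_1\times X_2$ of kind (a).

(f) $X\sim X_0\times X_1\times X_2$, with $X_1\times X_2$ of kind (a) and $X_0\not\sim X_1$ an elliptic curve.

(g) $X\sim X_1\times X_2$, with $X_1$ an elliptic curve and $X_2$ a simple fourfold on which $k=\mathrm{End}^0(X_1)$ acts with multiplicities $(1,3)$.

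**(0.2) Theorem** (Moonen–Zarhin). *Let $\dim X=5$.*

*(i) In case (e), $\mathcal D^\bullet(X)$ and the pull-backs of $W_k$ under surjective homomorphisms $X\to X_1\times X_2$ generate $\mathcal B^\bullet(X)$, and $\mathrm{Hg}(X)\subsetneq\mathrm{Sp}_D(V,\varphi)$.*

*(ii) In case (f), $\mathrm{Hg}(X)=\mathrm{Hg}(X_0)\times\mathrm{Hg}(X_1\times X_2)$ and $\mathcal B^\bullet(X^n)=\mathcal B^\bullet(X_0^n)\otimes\mathcal B^\bullet(X_1^n\times X_2^n)$ for all $n$. Thus $\mathcal D^\bullet(X)$ and the pull-back of $W_k$ generate $\mathcal B^\bullet(X)$.*

*(iii) In case (g), $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)$ and $\mathrm{Hg}(X)\subsetneq\mathrm{Sp}_D(V,\varphi)$.*

*(iv) In all other cases, write $X\sim\prod Y_j^{m_j}$ with the $Y_j$ simple and pairwise non-isogenous. Then $\mathrm{Hg}(X)=\prod\mathrm{Hg}(Y_j^{m_j})$ and $\mathcal B^\bullet(X^n)=\bigotimes\mathcal B^\bullet(Y_j^{nm_j})$ for all $n$. If no $Y_j$ has dimension 4, then $\mathrm{Hg}(X)=\mathrm{Sp}_D(V,\varphi)$ and $\mathcal B^\bullet(X^n)=\mathcal D^\bullet(X^n)$ for all $n$.*

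The proof also shows that the Weil classes cannot be omitted in cases (a), (b), (c), (e) and (f).

We have corrected three slips in the arXiv text of [11]. In (0.1)(ii) the identity component is needed, since the Lefschetz group is a form of $\mathrm O_4$. In (0.1)(iii) one $\mathcal D$ is misprinted there as $\mathcal B$. In (0.2)(iv) the exponent must be $nm_j$ rather than $m_j$, as the second possibility in (0.1)(iii) shows.

The proof in [11] starts from the classification for simple varieties, which it takes from [10], Tankeev [21] and Ribet [18]. It then goes through the possible products, using Hazama's theorem [4], Shimura's restrictions on endomorphism algebras [20], and the Galois theory of quartic and sextic CM-fields. The recent preprint [15] studies the same Hodge groups when an imaginary quadratic field acts. It too proceeds by Albert type, with a separate argument for the independence of the factors.

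We use none of these results, and we treat simple and non-simple varieties together. A maximal torus of the Hodge group has at most five pairs of weights $\pm\lambda_i$ on $V$, and they can be regarded as functions with values $\pm1$. Such functions satisfy at most one linear relation, which has the form
$$\lambda_1+\lambda_2+\lambda_3+\lambda_4=0\qquad\text{or}\qquad\lambda_1+\lambda_2+\lambda_3+\lambda_4+2\lambda_5=0 .$$
If there is no relation, the Hodge group is the identity component of the Lefschetz group. A relation fixed by the Weyl group produces the field $k$. A relation not fixed by it produces the fourfolds of Mumford [12]. The only inputs are textbook facts on abelian varieties, reductive groups and classical invariants.

Most of the tools are known. Parts (i) and (ii) of Lemma (1.4) go back to Serre [19]. The count that opens (3.1) is due to Ribet [17] for CM varieties and to Orr [16, §3] in general; Orr's argument is the closest predecessor of our method. The rest of (3.1) amounts to the known list of hyperplanes spanned by vertices of a 4-cube [1]. Proposition (2.2) is an instance of an equal-rank lemma of Zarhin; see [22, 1.1.7] and [24, Lemma 7]. For tori, the passage from a single relation to an imaginary quadratic field is the idea of a lemma of Ribet and of Lenstra–Zarhin [5]; see [11, (3.7)]. We reprove what we need of all this. Our contribution is the observation that the joint action of the Weyl and Galois groups on the one relation gives the whole classification. Related questions for CM fourfolds and over finite fields are treated in [6] and [7], whose methods we have not compared with ours.

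In §1 we introduce the weights, and in §2 we show how their relations control the Hodge group. In §3 we find all relations in dimension at most 5. The Hodge rings are computed in §4.

## §1. Weights of the Hodge group.

**(1.1)** Let $\mu(z)$ act on $V_{\mathbb C}$ as $z$ on $H^{1,0}$ and as $z^{-1}$ on $H^{0,1}$. The Hodge group is the smallest $\mathbb Q$-subgroup of $\mathrm{GL}(V)$ whose complexification contains the image of $\mu$. We put
$$G=\mathrm{Hg}(X)_{\mathbb C},\qquad L=\mathrm{Sp}_D(V,\varphi)_{\mathbb C}.$$

We use the following standard facts (see [2]). The group $\mathrm{Hg}(X)$ is connected and reductive. Its invariants in $H^\bullet(X^n,\mathbb Q)=\bigwedge^\bullet(V^{\oplus n})$ are the Hodge classes, and its commutant in $\mathrm{End}(V)$ is the image of $D$. Its submodules in $V$ are the spaces $H^1(Y,\mathbb Q)$ for isogeny factors $Y$ of $X$, and its image in $\mathrm{GL}(H^1(Y,\mathbb Q))$ is $\mathrm{Hg}(Y)$.

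A $G$-submodule $U\subset V_{\mathbb C}$ is stable under $\mu$. By the positivity of the polarization, $\varphi$ therefore pairs $U$ perfectly with $\overline U$. Hence
$$\overline U\cong U^\vee. \tag{1}$$

**(1.2)** Let $K\subset D$ be a subfield containing 1, with eigenspaces $V_\sigma\subset V_{\mathbb C}$ of dimension $r$. The space of Weil classes $W_K\subset H^r(X,\mathbb Q)$ is defined by $W_K\otimes\mathbb C=\bigoplus_\sigma\bigwedge^rV_\sigma$.

For $K=k$ there are two eigenspaces, $U$ and $\overline U$. The *multiplicities* of $k$ are $p=\dim U^{1,0}$ and $q=\dim U^{0,1}$, in either order. They are the multiplicities of the two embeddings of $k$ on the tangent space of $X$. We need two remarks.

(i) If $p=q$, then $W_k$ consists of Hodge classes, so $\det_U$ is trivial on $G$.

(ii) If $pq=0$ and $X$ is simple, then $X$ is an elliptic curve. Indeed, $V_{\mathbb C}=U\oplus\overline U$ is then the Hodge decomposition, so every $k$-line in $V$ is a Hodge substructure.

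**(1.3)** Fix a maximal torus $T\subset G$ defined over $\mathbb Q$, with character group $P$ and Weyl group $\Omega$. The *weights of $X$* are the weights $\lambda$ of $T$ on $V_{\mathbb C}$, and $V_\lambda$ denotes the weight space. They generate $P$. The weights of a factor $Y$ are those occurring in $H^1(Y,\mathbb C)$; this set is stable under $-1$.

Let $\Gamma\subset\mathrm{Aut}(P)$ be generated by $\Omega$ and the image of $\mathrm{Aut}(\mathbb C)$. It normalizes $\Omega$ and permutes the weights, preserving their multiplicities. Choose a $G$-conjugate of $\mu$ with values in $T$, and let $S$ be its $\Gamma$-orbit. Then
$$\langle\lambda,s\rangle=\pm1\quad\text{for every weight $\lambda$ and every $s\in S$.} \tag{2}$$
In particular 0 is not a weight. We list the distinct weights as $\pm\lambda_1,\dots,\pm\lambda_\ell$, so that $\ell\le\dim X$.

**(1.4) Lemma.** *(i) The set $S$ spans $\mathrm{Hom}(P,\mathbb Q)$.*

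*(ii) The weights of an irreducible $G$-submodule of $V_{\mathbb C}$ form one $\Omega$-orbit, and each occurs in it once. Two such submodules with a common weight are isomorphic.*

*(iii) Taking weights gives a bijection from the isogeny classes of simple factors of $X$ to the $\Gamma$-orbits of weights.*

*Proof.* (i) The subtorus $T_0$ generated by $S$ is $\Omega$-stable and defined over $\mathbb Q$. Now $\mathrm{Lie}\,T$ is the sum of the centre of $\mathrm{Lie}\,G$ and of Cartan subalgebras of the simple factors. The latter are non-trivial, irreducible and pairwise non-isomorphic $\Omega$-modules. So $\mathrm{Lie}\,T_0$ is the sum of some of them and a central subspace, and $T_0$ is a maximal torus of a unique connected normal subgroup of $G$. That subgroup is defined over $\mathbb Q$ and contains the image of $\mu$. Hence it is $G$, and $T_0=T$.

(ii) Suppose that $\lambda$ and $\lambda+\alpha$ are weights, where $\alpha$ is a root. By (i), some $s\in S$ has $\langle\alpha,s\rangle\ne0$. By (2), the line $\lambda+\mathbb Q\alpha$ contains no third weight, so the reflection in $\alpha$ exchanges $\lambda$ and $\lambda+\alpha$. An irreducible module is generated from a highest weight vector by root vectors. All its weights are therefore $\Omega$-conjugate to the highest one. Both assertions follow.

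(iii) For a $\Gamma$-orbit $O$, the space $\bigoplus_{\lambda\in O}V_\lambda$ is defined over $\mathbb Q$, and it is $G$-stable by (ii). So the weights of a simple factor form a single orbit, and every orbit occurs. If two simple factors share a weight, (ii) gives a non-zero equivariant map between their first cohomology groups over $\mathbb C$. There is then one over $\mathbb Q$, so the factors are isogenous. $\square$

**(1.5) Lemma.** *Let $X\sim Y\times Z$, and suppose that the $\mathbb Q$-spans of the weights of $Y$ and of $Z$ meet in 0. Then $\mathrm{Hg}(X)=\mathrm{Hg}(Y)\times\mathrm{Hg}(Z)$, and $\mathcal B^\bullet(X^n)=\mathcal B^\bullet(Y^n)\otimes\mathcal B^\bullet(Z^n)$ for all $n$.*

*Proof.* The dimensions of the two spans are the ranks of $\mathrm{Hg}(Y)$ and $\mathrm{Hg}(Z)$. So $\mathrm{Hg}(X)$ contains a maximal torus of $\mathrm{Hg}(Y)\times\mathrm{Hg}(Z)$. Its intersection with either factor thus contains a maximal torus of that factor. This intersection is also normal, because $\mathrm{Hg}(X)$ projects onto the factor. Hence it is the whole factor. The last assertion follows by taking invariants in the Künneth formula. $\square$

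## §2. The Hodge group inside the Lefschetz group.

**(2.1)** Write $V_{\mathbb C}=\bigoplus_N N\otimes M_N$, where $N$ runs through the distinct irreducible constituents. Then $D_{\mathbb C}$ acts as $\prod\mathrm{End}(M_N)$, and its centralizer is $\prod\mathrm{GL}(N)$. The form $\varphi$ pairs the summand of $N$ with that of $N^\vee$. If $N$ is self-dual, $\varphi$ is given on $N\otimes M_N$ by a product of two forms, one symmetric and one alternating. So $L$ is a product, with a factor $\mathrm{GL}(N)$ for each pair $N\not\cong N^\vee$, and a factor $\mathrm{Sp}(N)$ or $\mathrm O(N)$ for each self-dual $N$.

Let $(t_1,\dots,t_\ell)\in T'=\mathbb G_m^\ell$ act on $V_{\pm\lambda_i}$ as $t_i^{\pm1}$. By (1.4)(ii), $T'$ is the product of the diagonal tori of these factors. It is thus a maximal torus of $L$, and it contains $T$. Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the standard basis of its character group $\mathbb Z^\ell$. The *lattice of relations* is
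$$R=\ker(\mathbb Z^\ell\to P),\qquad\varepsilon_i\mapsto\lambda_i .$$
The common kernel of $R$ in $T'$ is $T$. We let $\Gamma$ permute the $\pm\varepsilon_i$ as it permutes the $\pm\lambda_i$. This action preserves $R$.

**(2.2) Proposition.** *Suppose that $\Omega$ acts trivially on $R$. Then the elements of $R$ extend to characters of $L$, and $G$ is the identity component of their common kernel. In particular, $G=L^0$ if $R=0$.*

*Proof.* By (1.4)(ii), an $\Omega$-invariant element of $\mathbb Z^\ell$ is an integral combination of the characters $\det_N$. This gives the extensions. Let $G'$ be the identity component of their common kernel. It is a reductive group with maximal torus $T$. It contains $G$, since a character of $G$ that is trivial on $T$ is trivial.

We must show that every root $\beta$ of $G'$ is a root of $G$. As $G'$ acts faithfully on $\bigoplus N$, the root $\beta$ is a difference of two weights of some $N$. As $N$ is irreducible under $G$, we get $\beta=\alpha_1+\dots+\alpha_j$ with roots $\alpha_i$ of $G$. We use induction on $j$. In the root system of $G'$ we have $(\beta,\alpha_i)>0$ for some $i$. So either $\beta=\alpha_i$, or $\beta-\alpha_i$ is a root of $G'$. In the second case it is a root of $G$ by induction, and the root space $\mathfrak g'_\beta=[\mathfrak g'_{\alpha_i},\mathfrak g'_{\beta-\alpha_i}]$ lies in $\mathrm{Lie}\,G$. $\square$

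**(2.3)** We recall the first fundamental theorem of invariant theory [23]. For $\mathrm{GL}(N)$, $\mathrm{Sp}(N)$ and $\mathrm O(N)$, the invariants in a tensor product of copies of $N$ and $N^\vee$ are spanned by products of invariant 2-tensors, with the slots in any order. For $\mathrm{SO}(N)$ one must also allow a generator of $\bigwedge^{\dim N}N$ as a factor.

The exterior algebra is a quotient of the tensor algebra, and $L$ is reductive. So the $L$-invariants in $H^\bullet(X^n,\mathbb C)$ are generated in degree 2. Conversely, a divisor class on $X^n$ corresponds under $\varphi$ to an element of $M_n(D)$, and is therefore fixed by $L$. This gives the well-known formula (cf. [3], [9], [14], [18])
$$H^\bullet(X^n,\mathbb C)^L=\mathcal D^\bullet(X^n)_{\mathbb C}. \tag{3}$$

**(2.4) Lemma.** *Let $\dim X\le5$. Then $L$ is connected unless $X$ has a simple factor of kind (c). If $X$ is of kind (c), then $V_{\mathbb C}=N\otimes M$ with $\dim N=4$ and $\dim M=2$, and $L=\mathrm O(N)$.*

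*Proof.* The group $L$ is disconnected exactly when some $N$ is orthogonal, so we may assume $X$ simple. Let $N$ be orthogonal. Its dimension is even because 0 is not a weight, and it is not 2 because $\mathrm{SO}_2$ acts reducibly. The space $M_N$ is symplectic, so its dimension is even too. By (1.4)(iii), $\mathrm{Aut}(\mathbb C)$ permutes the isotypic components transitively. Since $\dim V\le10$, there is only one, with $\dim N=4$ and $\dim M_N=2$. So $X$ is a fourfold and $D$ is a quaternion algebra over $\mathbb Q$.

For any such fourfold we have $V_{\mathbb C}=N\otimes M$, and the Rosati involution is adjunction for the form on $M$. So $N$ is orthogonal if and only if the Rosati involution is the canonical involution of $D$. By positivity, this happens if and only if $D$ is definite [13, §21]. $\square$

## §3. Relations between the weights in dimension $\le5$.

From now on $\dim X\le5$, so that $\ell\le5$.

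**(3.1) Lemma.** *Suppose that $R\ne0$. After renumbering the $\lambda_i$ and changing their signs, $R=\mathbb Z\rho$ with*
$$\rho=\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4\qquad\text{or}\qquad\rho=\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4+2\varepsilon_5 .$$

*Proof.* Suppose that $j$ of the $\lambda_i$ span a space of dimension $r$. By (1.4)(i), some $r$ elements of $S$ give coordinates on this space. By (2) we get $2j\le2^r$. So any three of the $\lambda_i$ are independent, and $R$ has rank 1. We may write its generator as $\rho=a_1\varepsilon_1+\dots+a_m\varepsilon_m$, where $m\in\{4,5\}$ and the $a_i$ are positive. Their greatest common divisor is 1, because $P$ is torsion-free.

Each $s\in S$ splits $\{1,\dots,m\}$ into two parts according to the sign of $\langle\lambda_i,s\rangle$. The $a_i$ have the same sum on both parts. Since $\lambda_1,\dots,\lambda_m$ span a space of dimension $m-1$, at least $m-1$ different unordered splittings occur. Since the $a_i$ are positive, a part of one splitting never lies in a part of another. It follows that no part is a singleton, and that two-element parts of different splittings meet.

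If $m=4$, all three splittings into two pairs occur, so the $a_i$ are equal. If $m=5$, we have at least four pairs, any two of which meet. They must have a common element, say 5, and so they are the pairs $\{i,5\}$ with $i\le4$. Thus $a_1=\dots=a_4$ and $a_1+a_5=3a_1$. $\square$

**(3.2)** Keep this notation. The group $\Gamma$ acts on $R$ by a character $\chi\colon\Gamma\to\{\pm1\}$. The signed permutation $\chi(\gamma)\gamma$ fixes $\rho$, so it permutes $\varepsilon_1,\dots,\varepsilon_m$. We obtain a homomorphism $\pi\colon\Gamma\to\mathfrak S_m$ with
$$\gamma\varepsilon_i=\chi(\gamma)\,\varepsilon_{\pi(\gamma)i}\qquad(i\le m).$$
Because $S$ is a single $\Gamma$-orbit, $\pi(\Gamma)$ is transitive on the splittings found above. If $m=4$, its order is therefore divisible by 3, so *it contains a 3-cycle*. If $m=5$, *its orbits are $\{1,2,3,4\}$ and $\{5\}$*.

**(3.3) Proposition.** *Suppose that $R\ne0$.*

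*(i) If $\chi(\Omega)\ne1$, then $m=4$, and $\pm\lambda_1,\dots,\pm\lambda_4$ are the weights of a factor $Y$ of kind (d). The group $\mathrm{Hg}(Y)_{\mathbb C}$ is the image of $\mathrm{SL}_2^3$ acting on $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$.*

*(ii) If $\chi(\Omega)=1$ and $m=4$, then $\pm\lambda_1,\dots,\pm\lambda_4$ are the weights of a factor of kind (a) or (b).*

*(iii) If $\chi(\Omega)=1$ and $m=5$, then $X$ is of kind (g).*

*Proof.* (i) Choose a reflection $w\in\Omega$ with $\chi(w)=-1$. Its eigenvalue $-1$ occurs exactly twice on $\mathbb Q^\ell$: once on $R_{\mathbb Q}$ and once on $P_{\mathbb Q}$. Each cycle $c$ of $\pi(w)$, fixed points included, gives an eigenvector $\sum_{i\in c}\varepsilon_i$ for this eigenvalue. So $\pi(w)$ has at most two cycles. As $\pi(w)^2=1$, we find that $m=4$ and that $\pi(w)$ is a product of two disjoint transpositions.

Conjugate $w$ by an element of $\Gamma$ that gives a 3-cycle. We see that $\Omega$ contains elements acting on $\lambda_1,\dots,\lambda_4$ as
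$$-(12)(34),\qquad-(13)(24),\qquad-(14)(23).$$
Their product acts as $-1$, so the eight weights $\pm\lambda_1,\dots,\pm\lambda_4$ form one $\Omega$-orbit. They have multiplicity 1, since $\dim V\le10$. By (1.4) they are the weights of a fourfold $Y$ with $H^1(Y,\mathbb C)$ irreducible. Hence $\mathrm{End}^0(Y)=\mathbb Q$.

The group $\mathrm{Hg}(Y)$ has rank 3. It is semisimple, because its centre consists of scalars preserving a symplectic form. A faithful irreducible representation of a semisimple Lie algebra is a tensor product of non-trivial representations of the simple factors. In rank 3 and dimension 8 this leaves three possibilities: $2\otimes2\otimes2$ for $A_1^3$, $2\otimes4$ for $A_1\times C_2$, and the spin representation of $B_3$. The last two are orthogonal, whereas $H^1(Y,\mathbb C)$ is symplectic.

(ii), (iii) Put $U^\pm=\bigoplus_{i\le m}V_{\pm\lambda_i}$. These are $G$-submodules, by (1.4)(ii). An automorphism of $\mathbb C$ preserves or exchanges them according to the value of $\chi$, and complex conjugation exchanges them by (1). So $\chi$ defines an imaginary quadratic field $k\subset\mathbb C$. Let $a\in k$ act as $a$ on $U^+$ and as $\bar a$ on $U^-$. This action commutes with $G$ and with $\mathrm{Aut}(\mathbb C)$, and it preserves every $G$-submodule of $U^+\oplus U^-$. Thus $k$ acts on each simple factor whose weights are among $\pm\lambda_1,\dots,\pm\lambda_m$.

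By (1.4)(iii), these factors correspond to the orbits of $\pi(\Gamma)$. For an orbit of length 1, each eigenspace of $k$ has a single weight, so one multiplicity of $k$ is zero. By (1.2)(ii) the factor is an elliptic curve with complex multiplication by $k$. For an orbit of length $j\ge3$, the dimension of the factor is a multiple of $j$, and hence equals $j$. Its weights then have multiplicity 1, so its endomorphism algebra is a field.

If $m=4$, the orbit lengths are $3+1$ or $4$, by (3.2). The first gives kind (a). The second gives kind (b), because $\sum_{i\le4}\langle\lambda_i,s\rangle=0$ says that $k$ has multiplicities $(2,2)$. If $m=5$, the lengths are $4+1$. Now $\sum_{i\le4}\langle\lambda_i,s\rangle=\pm2$, so $k$ has multiplicities $(1,3)$ on the fourfold. This is kind (g). $\square$

We also need the converse.

**(3.4) Proposition.** *In cases (a), (b), (e), (f) and (g) we have $R\ne0$ and $\chi(\Omega)=1$. In case (g), $m=5$. In the other cases $m=4$, and $\lambda_1,\dots,\lambda_4$ are the weights of an eigenspace of $k$ on the given fourfold of kind (a) or (b).*

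*Proof.* Let $Z$ be that fourfold, or $Z=X_1^2\times X_2$ in case (g). On a simple threefold $k$ has multiplicities $(1,2)$, by (1.2)(ii). So in every case $k$ acts on $Z$ with equal multiplicities, after conjugating its action on $X_1$ if necessary. Let $U\subset H^1(Z,\mathbb C)$ be an eigenspace. By (1.2)(i) its weights, counted with multiplicity, add up to zero. This gives an $\Omega$-invariant element $\delta\in R$, which is a sum of $\dim Z$ terms $\pm\varepsilon_i$.

We claim that $\delta\ne0$. In case (b), $D$ is a field, so all weights have multiplicity 1 by (1.4)(ii). Then $U$ and $\overline U\cong U^\vee$ share no weight, and no terms cancel. In the other cases $X_1$ shares no weight with $X_2$. So the $\varepsilon_i$ belonging to $X_1$ has coefficient $\pm1$ in $\delta$, or $\pm2$ in case (g).

Thus $\delta$ is a non-zero multiple of $\rho$, and $\chi(\Omega)=1$. If $\delta$ has four terms, this forces $m=4$ and $\delta=\pm\rho$. In case (g) it has six terms and a coefficient $\pm2$. It is then not a multiple of $\varepsilon_1+\dots+\varepsilon_4$, so $m=5$. $\square$

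## §4. Proof of the main results.

**(4.1) Cases (a), (b), (e), (f) and (g).** Here $X$ has no factor of kind (c). (In case (g) this is because $m=5$, so that all weights have multiplicity 1.) Hence $L$ is connected. By (2.2) and (3.4), $G=(\ker\rho)^0$. Thus $G\ne L$, and $L/G$ is a torus whose characters are the multiples of $\rho$. Decomposing under this torus gives
$$\mathcal B^\bullet(X)_{\mathbb C}=\bigoplus_{j\in\mathbb Z}B_j,$$
where $T'$ acts on $B_j$ by $j\rho$. By (3), $B_0=\mathcal D^\bullet(X)_{\mathbb C}$.

In a weight of $T'$ on $\bigwedge^\bullet V_{\mathbb C}$, the coefficient of $\varepsilon_i$ is at most $\dim V_{\lambda_i}$ in absolute value. Some $V_{\lambda_i}$ with $i\le4$ is a line, so $B_j=0$ for $|j|\ge2$. It remains to find $B_{\pm1}$.

In case (g), $V_{\lambda_5}$ is a line and $\varepsilon_5$ has coefficient 2 in $\rho$. So $B_{\pm1}=0$, which proves (0.2)(iii).

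In cases (a) and (b), the weight spaces of $\pm\rho$ are the two lines that span $W_k\otimes\mathbb C$. So $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)\oplus W_k$, which proves (0.1)(i).

In case (e), let $\pm\lambda_4$ be the weights of $X_1$. Let $u$ span $V_{\lambda_1}\wedge V_{\lambda_2}\wedge V_{\lambda_3}$. For $i=1,2$, let $e_i$ and $f_i$ be vectors of weights $\lambda_4$ and $-\lambda_4$ coming from the $i$-th copy of $X_1$. The weight space of $\rho$ has the basis
$$u\wedge e_1,\qquad u\wedge e_2,\qquad(u\wedge e_1)\wedge(e_2\wedge f_2),\qquad(u\wedge e_2)\wedge(e_1\wedge f_1).$$
Here $u\wedge e_i$ is pulled back from $W_k\otimes\mathbb C$ under the $i$-th projection to $X_1\times X_2$, and $e_i\wedge f_i$ is a multiple of a divisor class. The same holds for $-\rho$. This proves (0.2)(i).

In case (f), the weights of $X_0$ are $\pm\lambda_5$, and $\varepsilon_5$ does not occur in $\rho$. So (1.5) applies, and together with case (a) it gives (0.2)(ii).

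In cases (e) and (f), the pull-back of a non-zero Weil class lies in $B_1\oplus B_{-1}$. So does its product with an ample class, which is non-zero by hard Lefschetz. Hence $\mathcal D^2(X)\ne\mathcal B^2(X)$ and $\mathcal D^3(X)\ne\mathcal B^3(X)$.

**(4.2)** Cases (c) and (d) share one computation. Suppose that $(V_{\mathbb C},\varphi)=N\otimes M$, with $N$ orthogonal of dimension 4 and $M$ symplectic of dimension 2. Then
$$\textstyle\bigwedge^2V_{\mathbb C}=(\mathrm{Sym}^2N\otimes\bigwedge^2M)\oplus(\bigwedge^2N\otimes\mathrm{Sym}^2M). \tag{4}$$
So the $\mathrm{SO}(N)$-invariants of degree 2 are the multiples of the polarization class $\theta$. By (2.3), the algebra of $\mathrm{SO}(N)$-invariants in $\bigwedge^\bullet V_{\mathbb C}$ is generated by $\theta$ and the image of $\bigwedge^4N\otimes M^{\otimes4}$. This image is
$$\textstyle A=\bigwedge^4N\otimes\mathrm{Sym}^4M\subset\bigwedge^4V_{\mathbb C}.$$

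**(4.3) Case (c).** By (2.4) we are in the situation of (4.2), with $L=\mathrm O(N)$ and $\ell=2$. So $R=0$ by (3.1), and $G=L^0=\mathrm{SO}(N)$ by (2.2).

The eigenspaces of a field $k\subset D$ have the form $N\otimes x$ with $x\in M$, so $W_k\otimes\mathbb C\subset A$. The sum of all the $W_k\otimes\mathbb C$ is stable under $D^\times$, which is Zariski dense in $\mathrm{GL}(M)$. Since $A$ is irreducible under $\mathrm{GL}(M)$, this sum is $A$. This proves (0.1)(ii). As $L$ acts on $A$ by $\det_N$, formula (3) shows that $W_k\cap\mathcal D^2(X)=0$.

**(4.4) Case (d).** Here $L=\mathrm{Sp}(V_{\mathbb C},\varphi)$. If $R=0$, then $G=L$, and (3) gives $\mathcal B^\bullet(X^n)=\mathcal D^\bullet(X^n)$ for all $n$.

If $R\ne0$, only alternative (i) of (3.3) can hold. Grouping two of the three factors $\mathbb C^2$ puts us in the situation of (4.2), with $G=\mathrm{SO}(N)\cdot\mathrm{SL}(M)$. The space $A$ has no non-zero $\mathrm{SL}(M)$-invariants, so $\mathcal B^2(X)=\mathbb Q\theta^2$. Hard Lefschetz gives $\mathcal B^3(X)=\theta^2\mathcal B^1(X)$. Hence $\mathcal B^\bullet(X)=\mathcal D^\bullet(X)$.

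Next, $H^4(X^2,\mathbb C)$ contains $\bigwedge^2V_{\mathbb C}\otimes\bigwedge^2V_{\mathbb C}\cong\mathrm{End}(\bigwedge^2V_{\mathbb C})$. The projector onto the 18-dimensional summand in (4) is fixed by $G$. It is not fixed by $L$, whose constituents in $\bigwedge^2V_{\mathbb C}$ have dimensions 1 and 27. So $\mathcal B^2(X^2)\ne\mathcal D^2(X^2)$.

Finally, let $K$ be a subfield of $\mathrm{End}^0(X^n)$. The group $L$ preserves the lines $\bigwedge^rV_\sigma$ of (1.2), and it has no non-trivial character. So $W_K\subset\mathcal D^\bullet(X^n)$ by (3). This proves (0.1)(iii).

**(4.5) The remaining cases.** Suppose that $X$ is of none of the kinds (a)–(g).

If $\dim X\le4$, then $R=0$ by (3.3), and $L$ is connected by (2.4). So $G=L$ by (2.2), and (3) gives (0.1)(iv).

Let $\dim X=5$. Then $X$ has no factor of kind (a), since it would otherwise be of kind (e) or (f). By (3.3), either $R=0$, or all the weights occurring in $\rho$ belong to one simple factor of dimension 4. In both cases the spans of the weights of the different $Y_j$ are independent, and (1.5) gives the two product formulas. If no $Y_j$ has dimension 4, then $R=0$ and $L$ is connected. So again $G=L$, and (3) applies. This proves (0.2)(iv). $\square$
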